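# The sharp range for local boundedness and continuity in nonlocal double phase equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly for which exponents all weak solutions of the nonlocal double phase equation are locally bounded, in the Heisenberg group and in Euclidean space. The modulating coefficient may be bounded measurable or Hölder continuous. The range includes its endpoints, and outside it we construct unbounded solutions. For $sp<Q$ we also determine exactly when all weak solutions are continuous.

## 1. Introduction

### Setting

Let $X$ be the Heisenberg group $\mathbb H^n$ with $Q=2n+2$, or $\mathbb R^Q$ with $Q\ge2$. On $\mathbb H^n=\mathbb R^{2n}\times\mathbb R$ we use, as in [1],
$$x\circ y=\big(x'+y',\,x''+y''+\tfrac12\varpi(x',y')\big),\qquad \|x\|=(|x'|^4+|x''|^2)^{1/4},\qquad d(x,y)=\|y^{-1}\circ x\|,$$
where $\varpi$ is the standard symplectic form. By Cygan's argument, $d$ is a metric: $\|x\|^2=\big||x'|^2+ix''\big|$ and $|2x'\cdot y'+\frac i2\varpi(x',y')|\le2|x'||y'|$. On $\mathbb R^Q$, $d$ is the Euclidean distance. We normalize Lebesgue measure so that $|B(x,r)|=r^Q$. Inside integrals, $d$ means $d(x,y)$.

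Throughout,
$$1<p\le q<\infty,\qquad s,t\in(0,1),\qquad \alpha\in[0,1],\qquad s_0=\min\{sp,tq\}.$$
Let $\mathcal C^\alpha$ be the class of symmetric measurable functions $a$ on $X\times X$ such that, for some $\Lambda$,
$$0\le a\le\Lambda,\qquad |a(x,y)-a(\tilde x,\tilde y)|\le\Lambda\,(d(x,\tilde x)+d(y,\tilde y))^\alpha .$$
For $\alpha=0$ no continuity is required. With $J_l(z)=|z|^{l-2}z$, we study
$$\mathrm{P.V.}\int_X\Big[\frac{J_p(u(x)-u(y))}{d^{Q+sp}}+a(x,y)\frac{J_q(u(x)-u(y))}{d^{Q+tq}}\Big]dy=0\quad\text{in }\Omega,\tag{1.1}$$
where $\Omega$ is bounded and open. For $z\ge0$ put
$$g(x,y,z)=\frac{z^{p-1}}{d^{Q+sp}}+a(x,y)\frac{z^{q-1}}{d^{Q+tq}},\qquad H(x,y,z)=z\,g(x,y,z).$$
Let $\mathcal A(\Omega)$ be the set of measurable $v:X\to\mathbb R$ with $v\in L^p(\Omega)$ and $\int_\Omega\int_XH(x,y,|v(x)-v(y)|)\,dy\,dx<\infty$. A *weak solution* is a function $u\in\mathcal A(\Omega)$ such that
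$$\int_X\frac{|u|^{q-1}\,dx}{(1+d(x,0))^{Q+s_0}}<\infty\tag{1.2}$$
and
$$\iint_{\{u(x)>u(y)\}}g(x,y,u(x)-u(y))\,(\varphi(x)-\varphi(y))\,dx\,dy=0\tag{1.3}$$
for all $\varphi\in\mathcal A(\Omega)$ vanishing outside $\Omega$. By symmetry, (1.3) is the usual weak formulation. For $s\le t$ this is exactly the class of solutions in [1, 2].

### Previous results

Fang, Zhang and Zhang [1] in $\mathbb H^n$, following Byun, Ok and Song [2] in $\mathbb R^Q$, proved two theorems for $s\le t$.

* Weak solutions are locally bounded if
$$\frac1p-\frac1q\le\frac sQ.\tag{1.4}$$
* Locally bounded weak solutions are locally Hölder continuous if $\alpha>0$ and $tq\le sp+\alpha$.

Bounded solutions with a lower order $q$-phase were treated in [3, 4]. To my knowledge, (1.4) is the best range known so far for local boundedness. It is still assumed in the Harnack estimates of Fang and Zhang [5] from September 2026.

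On the negative side, Balci [6] constructed Lavrentiev gaps in $\mathbb R^Q$ for $s\le t$, $sp<Q$ and $tq>sp+\alpha$. For *local* functionals with $(p,q)$-growth, Hirsch and Schäffner [7] proved boundedness when $\frac1p-\frac1q\le\frac1{Q-1}$. That range is optimal by the examples of Giaquinta and Marcellini (see [8]).

### New results

Fix $m\in[q-1,\infty)$ and consider the condition
$$(q-p)\min\Big\{\frac{Q-\theta-sp}{p},\frac{Q-\theta}{m}\Big\}\le\alpha+sp+\theta(1-t)q+(1-\theta)Q\quad\text{for all }\theta\in[0,1].\tag{C$_m$}$$

**Theorem 1.**

(a) If (C$_m$) holds and $a\in\mathcal C^\alpha$, then every weak solution $u\in L^m_{\rm loc}(\Omega)$ is locally bounded.

(b) If (C$_m$) fails, there are $a\in\mathcal C^\alpha$ and a nonnegative weak solution $u\in L^m(X)$ in $B(0,1)$ that is essentially unbounded in every neighbourhood of $0$.

By (1.2), every weak solution lies in $L^{q-1}_{\rm loc}$. So **(C$_{q-1}$) is necessary and sufficient for all weak solutions to be locally bounded.**

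**Theorem 2.**

(a) Let $a\in\mathcal C^\alpha$ and $tq\le sp+\alpha$. If (C$_m$) holds, then every weak solution $u\in L^m_{\rm loc}(\Omega)$ is locally Hölder continuous.

(b) Let $sp<Q$. All weak solutions, for all $\Omega$ and all $a\in\mathcal C^\alpha$, have continuous representatives in $\Omega$ if and only if both $tq\le sp+\alpha$ and (C$_{q-1}$) hold.

For $sp>Q$, continuity follows from the Morrey embedding. We do not decide continuity when $sp=Q$ and $tq>sp+\alpha$.

### The condition made explicit

Let $F(\theta)$ be the right side of (C$_m$) minus $(q-p)(Q-\theta-sp)/p$. Let $G(\theta)$ be the right side minus $(q-p)(Q-\theta)/m$. Both functions are affine, and (C$_m$) says that $\max\{F,G\}\ge0$ on $[0,1]$. Since $m>q-p$, we always have $G(0)>0$. The inequalities $F(1)\ge0$ and $G(1)\ge0$ read
$$\text{(I)}\quad\frac1p-\frac1q\le\frac{1+s-t+\alpha/q}{Q-1},\qquad\qquad\text{(II)}\quad (Q-1)(q-p)\le m\big(\alpha+sp+(1-t)q\big).$$

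*Unless both $Q-2<sp<Q-1$ and $q>2pQ/(Q-sp)$, condition (C$_m$) is equivalent to "(I) or (II)".*

Indeed, (C$_m$) implies (I) or (II), and (II) implies (C$_m$). Suppose (I) holds and (C$_m$) fails. Then $G(1)<0\le F(1)$ and $F(0)<0$. These inequalities give $sp<Q-1$ and
$$p\,\frac{Q+sp}{Q-sp}<q-p<m<p\,\frac{Q-1}{Q-1-sp},$$
which forces $q>2pQ/(Q-sp)$ and $sp>Q-2$.

Here are some consequences, all with $m=q-1$.

1. Condition (1.4) implies (I) and excludes the exceptional case. So Theorem 1 contains the boundedness theorem of [1]. For $s=t$ and $\alpha=0$, (I) replaces $s/Q$ by the Hirsch–Schäffner threshold $1/(Q-1)$, however small $s$ is.
2. In $\mathbb H^1$ with $p=2$, $s=t=\frac12$ and $a$ merely bounded, (1.4) allows $q\le\frac83$. Condition (II) holds for every $q$.
3. If $tq\le sp+\alpha$, then (II) follows from $(Q-1)(q-p)\le q(q-1)$, and hence from $p\ge Q^2/(4Q-4)$. So the boundedness hypothesis in the Hölder theorems of [1, 2] can always be dropped in $\mathbb R^2$, and in $\mathbb H^1$ when $p\ge\frac43$.
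4. It cannot be dropped in general. Take $p=2$, $q=3$, $s=t=\frac12$ and $\alpha=1$. Then all solutions in $\mathbb H^n$ are locally Hölder continuous for $n\le3$, and unbounded solutions exist for $n\ge4$. Condition (1.4) covers no $n$.

### Method

The harmful term in the Caccioppoli inequality couples only points at which $u$ is large at both ends. We absorb it pointwise into the energy density, using bounds on the measure of level sets (Lemma 3.2). These bounds hold near a large set of good spheres, and we let the cut-off vary only across those spheres.

Radial cut-offs adapted to the solution come from the local theory of Bella and Schäffner [9] and from [7]. Bounding the energy density from below through the measure of a level set is an idea of Savin and Valdinoci [10]. Section 4 follows the nonlocal De Giorgi scheme of [11, 12].

## 2. Preliminaries

We use two standard facts [13, Lemmas 6.1 and 7.1].

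**(G1)** Let $\psi\ge0$ be bounded, with $\psi(r)\le\frac12\psi(R)+A(R-r)^{-N}$ for $R_0/2\le r<R\le R_0$. Then $\psi(R_0/2)\le C(N)AR_0^{-N}$.

**(G2)** If $0\le y_{j+1}\le Cb^jy_j^{1+\kappa}$ with $b>1$ and $\kappa>0$, and the first term is small enough in terms of $C,b,\kappa$, then $y_j\to0$.

Let $u$ be a weak solution. By (1.2), for $y$ in a fixed bounded set and $0<\ell\le1$,
$$\int_{\{d(x,y)\ge\ell\}}g(x,y,1+|u(x)|)\,dx\le C\ell^{-Q-q}.\tag{2.1}$$

**Lemma 2.1.** Let $\phi:X\to[0,1]$ be Lipschitz with compact support in $\Omega$. Let $\Phi=f(u)$, where $f:\mathbb R\to[0,\infty)$ is nondecreasing and Lipschitz. Write $g_u=g(x,y,u(x)-u(y))$. Then
$$\iint_{\{u(x)>u(y)\}}g_u\,\phi(x)(\Phi(x)-\Phi(y))\le\iint_{\{u(x)>u(y)\}}g_u\,\Phi(y)(\phi(y)-\phi(x))_+,\tag{2.2}$$
and the left side is finite.

*Proof.* The left side is finite because $u\in\mathcal A(\Omega)$. Suppose first that $f$ is bounded. Then $\varphi=\phi\Phi$ satisfies $|\varphi(x)-\varphi(y)|\le C|u(x)-u(y)|+C\min\{1,d\}$, so it is admissible in (1.3). Now (2.2) follows from
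$$\varphi(x)-\varphi(y)=\phi(x)(\Phi(x)-\Phi(y))-\Phi(y)(\phi(y)-\phi(x)).$$
For general $f$, apply this to $\min\{f,j\}$. Both integrands increase with $j$, so monotone convergence applies. ∎

For measurable $w\ge0$ define the energy density
$$e_w(x)=\int_XH\big(x,y,(w(x)-w(y))_+\big)\,dy.$$
If $w=(u-k)_+$, then $e_w\in L^1(\Omega)$, $e_w$ is nonincreasing in $k$, and $e_w=0$ on $\{u\le k\}$.

## 3. Proof of Theorem 1(a)

Assume (C$_m$). In Sections 3.1–3.3 we also assume $q>p$.

### 3.1. Exponents

Put $c_*=(Q-1)(q-p)/m\in(0,Q-1)$ and
$$\mu=\min\{sp,c_*\},\quad\sigma=\min\{(1-t)q,c_*\},\quad\beta=\alpha+\mu+\sigma,\quad D=\alpha+\mu+Q.$$
Thus $0<\mu,\sigma<Q-1$ and $D-\beta=Q-\sigma>0$.

**Lemma 3.1.** There are $P\ge p$ and $\tau\in(0,1]$ such that
$$(q-p)\Big[\tau\frac{Q-\theta-\mu}{P}+(1-\tau)\frac{Q-\theta}{m}\Big]\le D-\theta(Q-\sigma)\qquad(0\le\theta\le1).\tag{3.1}$$
If $P>p$, then (3.1) also holds with $\tau=0$, and $P+(q-p)\mu/\beta=m$.

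*Proof.* Both sides of (3.1) are affine in $\theta$. For $\tau=0$, the inequality is strict at $\theta=0$, and at $\theta=1$ it reads $c_*\le\beta$.

If $\beta>c_*$, take $P=p$ and $\tau$ small.

If $\beta=c_*$, take $P=\max\{p,\,m(Q-1-\mu)/(Q-1)\}$. Then (3.1) holds at $\theta=1$ for every $\tau\in[0,1]$, and at $\theta=0$ for small $\tau\ge0$. The last assertion follows from $(q-p)\mu/\beta=m\mu/(Q-1)$.

If $\beta<c_*$, then $\mu=sp$, $\sigma=(1-t)q$ and $G(1)<0$. Take $P=p$, so that (3.1) reads $\tau F+(1-\tau)G\ge0$. Let $\theta_*\in(0,1)$ be the zero of $G$. By (C$_m$), $F\ge0$ on $[\theta_*,1]$. Choose $\tau\in(0,1]$ with $\tau F(1)+(1-\tau)G(1)=0$. The affine function $\tau F+(1-\tau)G$ vanishes at $1$ and is nonnegative at $\theta_*$. Hence it is nonnegative on $[0,1]$. ∎

Put $\nu=P-p$. A power with exponent $\nu=0$ means $1$.

### 3.2. Pointwise absorption

Let $0<\delta\le1$ and $0<\varepsilon\le\frac1{16}$. Let $w\ge0$ be measurable and let $\phi$ be $4/\delta$-Lipschitz. Define
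$$b(x)=w(x)^q\int_{\{w>w(x)/2\}\cap B(x,\varepsilon\delta)}a(x,y)\frac{|\phi(x)-\phi(y)|^q}{d^{Q+tq}}\,dy.$$
Since $t<1$, we always have
$$b(x)\le C\delta^{-q}w(x)^q.\tag{3.2}$$

**Lemma 3.2.** Let $w(x)=2\lambda>0$ and $A=\{w>\lambda\}$. Suppose there are $\ell_0\ge0$ and $K>0$ such that $\phi$ is constant on $B(x,\ell_0)$ and
$$|A\cap B(x,2\ell)|\le\varrho(\ell)^Q\quad\text{for }\ell_0\le\ell\le\delta/8,\qquad\text{where }\varrho(\ell)^D=K\lambda^{p-q}\ell^{Q-\sigma}.\tag{3.3}$$
Then, with $C$ depending only on $Q$, the exponents and $\Lambda$,
$$b(x)\le C\varepsilon^qe_w(x)+CK\delta^{-q}\Big[\min\Big\{e_w(x),\ \lambda^p\big(\lambda^{q-p}/K\big)^{\mu/\beta}\Big\}+(\varepsilon\delta)^{-\beta}\lambda^p\Big].\tag{3.4}$$

*Proof.* Define $\ell_*$ by $\ell_*^\beta=2^DK\lambda^{p-q}$. Then $2\varrho(\ell)=\ell_*^{\beta/D}\ell^{1-\beta/D}$, so
$$\ell_*\le2\varrho(\ell)\le\ell\qquad\text{for }\ell\ge\ell_*.$$
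If $\ell_0\ge\varepsilon\delta$, then $b(x)=0$. If $\ell_*\ge\varepsilon\delta$, then $\lambda^{q-p}\le CK(\varepsilon\delta)^{-\beta}$, and (3.4) follows from (3.2).

Otherwise put $r_i=2^i\max\{\ell_0,\ell_*\}$ and $\varrho_i=\varrho(r_i)$, for those $i\ge0$ with $r_i<2\varepsilon\delta$. The sets $W_0=B(x,r_0)$ and $W_i=B(x,r_i)\setminus B(x,r_{i-1})$ cover $B(x,\varepsilon\delta)$.

Let $y\in B(x,r_i)$. Since $B(y,2\varrho_i)\subset B(x,2r_i)$, (3.3) gives
$$|B(y,2\varrho_i)\setminus A|\ge\varrho_i^Q.\tag{3.5}$$
Average the inequality $a(x,y)\le a(x,z)+C\varrho_i^\alpha$ over $z\in B(y,2\varrho_i)\setminus A$. For such $z$ we have $w(x)-w(z)\ge\lambda$ and $d(x,z)\le2r_i$. Therefore
$$\lambda^qa(x,y)\le C\varrho_i^{-Q}r_i^{Q+tq}e_w(x)+C\lambda^q\varrho_i^\alpha.\tag{3.6}$$

Next,
$$\int_{A\cap W_i}\frac{|\phi(x)-\phi(y)|^q}{d^{Q+tq}}\,dy\le C\delta^{-q}r_i^{(1-t)q-Q}\varrho_i^Q.\tag{3.7}$$
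For $i\ge1$ this follows from (3.3). For $i=0$ there are two cases. If $r_0=\ell_0$, the integral vanishes. If $r_0=\ell_*$, then $r_0=2\varrho_0$, and the integral is at most $C\delta^{-q}r_0^{(1-t)q}$.

Combine (3.6) and (3.7), using $r_i^{(1-t)q}\le r_i^\sigma$ and $\lambda^qr_i^{\sigma-Q}\varrho_i^{\alpha+Q}=K\lambda^p\varrho_i^{-\mu}$. Both $r_i$ and $\varrho_i$ increase geometrically, so
$$b(x)\le C\sum_i\Big[(r_i/\delta)^qe_w(x)+K\delta^{-q}\lambda^p\varrho_i^{-\mu}\Big]\le C\varepsilon^qe_w(x)+CK\delta^{-q}\lambda^p\varrho_0^{-\mu}.$$
It remains to bound $\lambda^p\varrho_0^{-\mu}$ in two ways. By (3.5) with $y=x$, we have $e_w(x)\ge c\lambda^p\varrho_0^{-sp}\ge c\lambda^p\varrho_0^{-\mu}$. Also $2\varrho_0\ge\ell_*$, so $\varrho_0^{-\mu}\le C(\lambda^{q-p}/K)^{\mu/\beta}$. ∎

### 3.3. A cut-off adapted to the solution

Let $u\in L^m_{\rm loc}(\Omega)$ be a weak solution. Write $B_r=B(x_0,r)$, and fix $R_0\le1$ with $B_{R_0}\Subset\Omega$. For $k\ge0$ and $0<r<R\le R_0$ put
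$$w=(u-k)_+,\qquad\delta=R-r,\qquad Y=\int_{B_R}(w^\nu e_w+w^P)\in[0,\infty].$$
In the rest of Section 3, $C$ may depend on the data, on $u$ and on $B_{R_0}$. It does not depend on $k,r,R,\varepsilon$ or on the truncation level $L$ below. The constant $C_\varepsilon$ may also depend on $\varepsilon$. The number $N$ depends only on $Q$ and the exponents, and may change from line to line.

**Lemma 3.3.** There is a $4/\delta$-Lipschitz function $\phi:X\to[0,1]$, equal to $1$ on $B_r$ and to $0$ outside $B_{r+\delta/2}$, with the following property. For each $x\in B_{r+\delta/2}$ there is $\ell_0\ge0$ such that:

* $\phi$ is constant on $B(x,\ell_0)$;
* for $\lambda>0$ and $\ell_0\le\ell\le\delta/8$, the number $h=\frac12|\{w>\lambda\}\cap B(x,2\ell)|^{1/Q}\in[0,\ell]$, if positive, satisfies
$$\lambda^mh^Q\le C\delta^{-1}\ell,\qquad\lambda^Ph^{Q-\mu}\le CY\delta^{-Q}\ell.\tag{3.8}$$

*Proof.* Let $E=w^\nu e_w$ and $Z=1+\int_{B_{R_0}}|u|^m$. On $B_R$ put $f=w^m/Z+E/Y$. If $Y\in\{0,\infty\}$, omit the second term; the second inequality in (3.8) then needs no proof.

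Let $\mathfrak m$ be the image of the measure $f\,dx$ on $B_R$ under $x\mapsto d(x,x_0)$. Its mass is at most $2$. Define the closed set
$$\mathcal G=\{z\in[r,r+\delta/2]:\ \mathfrak m((z-\rho,z+\rho))\le48\rho/\delta\ \text{ for all }\rho>0\}.$$
The one-dimensional Hardy–Littlewood maximal inequality, with constant $3$, gives $|\mathcal G|\ge\delta/4$. Set
$$\phi(x)=\frac{|\mathcal G\cap(d(x,x_0),\infty)|}{|\mathcal G|},\qquad\ell_0=\operatorname{dist}(d(x,x_0),\mathcal G).$$
The stated properties of $\phi$ are immediate. Using a point of $\mathcal G$ nearest to $d(x,x_0)$, we get
$$\int_{B(x,\rho)\cap B_R}f\le96\rho/\delta\qquad\text{for }\rho\ge\ell_0.\tag{3.9}$$
Chebyshev's inequality now gives the first bound in (3.8).

For the second, let $v=w^{P/p}$. Since $(v(y)-v(z))_+^p\le Cw(y)^\nu(w(y)-w(z))_+^p$ and $\mu\le sp$,
$$\rho^{-Q}\int_{B(y,\rho)}(v(y)-v(z))_+^p\,dz\le C\rho^\mu E(y)\qquad(0<\rho\le1).\tag{3.10}$$
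Let $y\in B(x,2\ell)$ and $\rho\le\delta/4$. Then $B(y,\rho)\subset B(x,2\ell+\rho)\subset B_R$. Write $v_{y,\rho}$ for the mean of $v$ over $B(y,\rho)$. Jensen's inequality, (3.10) with radius $2\rho$, and (3.9) give
$$|v_{y,\rho/2}-v_{y,\rho}|^p\le C\rho^{-2Q}\iint_{B(y,\rho)^2}(v(z)-v(\tilde z))_+^p\le C\rho^{\mu-Q}\int_{B(y,\rho)}E\le CY\delta^{-1}(\ell+\rho)\rho^{\mu-Q}.$$

For $\rho=2^ih$ the right side is at most $CY\delta^{-1}\ell h^{\mu-Q}2^{-i(Q-1-\mu)}$, because $h\le\ell$. Sum the $p$-th roots over $i\ge1$, up to the radius $\rho\in(\delta/8,\delta/4]$. At that radius $v_{y,\rho}^p\le CY\delta^{-Q}$. Since $\mu<Q-1$ and $\ell h^{\mu-Q}\ge1$, we obtain $v_{y,h}^p\le CY\delta^{-Q}\ell h^{\mu-Q}$. By (3.10) with $\rho=h$,
$$w(y)^P=v(y)^p\le Ch^\mu E(y)+CY\delta^{-Q}\ell h^{\mu-Q}.$$
Integrate over $\{w>\lambda\}\cap B(x,2\ell)$, which has measure $(2h)^Q$, and use (3.9). The result is $\lambda^Ph^Q\le CY\delta^{-Q}\ell h^\mu$. ∎

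We can now verify (3.3). If $h>0$, write $\ell=h^\theta$ with $\theta\in(0,1]$. Then (3.8) says
$$\lambda\le(CY\delta^{-Q})^{1/P}h^{-(Q-\theta-\mu)/P},\qquad\lambda\le(C\delta^{-1})^{1/m}h^{-(Q-\theta)/m}.$$
Raise these to the powers $\tau(q-p)$ and $(1-\tau)(q-p)$, multiply, and use (3.1) and $h<1$. With $\kappa=\tau(q-p)/P>0$, we get
$$\lambda^{q-p}\le C\delta^{-N}Y^\kappa h^{-D}\ell^{Q-\sigma}.$$
Thus (3.3) holds at every $x\in B_{r+\delta/2}$ with $w(x)>0$, with
$$K=C\delta^{-N}Y^\kappa\qquad\text{if }0<Y<\infty.\tag{3.11}$$
If $P>p$, we may take $\tau=0$ instead. Then, whatever the value of $Y$, (3.3) also holds with
$$K=C\delta^{-N}\ge1.\tag{3.12}$$

### 3.4. The energy inequality

From here on $q=p$ is allowed. In that case put $P=p$, $\nu=0$, $\kappa=1$, and take any $4/\delta$-Lipschitz cut-off $\phi$ between $B_r$ and $B_{r+\delta/2}$.

Let $L\ge1$ and $\omega=\min\{w,L\}^\nu$. Apply Lemma 2.1 with $\Phi=\omega w$. If $u(x)>u(y)$, then
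$$u(x)-u(y)\ge w(x)-w(y),\qquad\Phi(x)-\Phi(y)\ge\omega(x)(w(x)-w(y)).$$
So the left side of (2.2) is at least $\int_{B_r}\omega e_w$.

On the right side, only points $y\in B_{r+\delta/2}$ with $w(y)>0$ contribute. For these,
$$z:=u(x)-u(y)=w(x)-w(y)\le|u(x)|.$$
By (2.1), the pairs with $d\ge\varepsilon\delta$ contribute at most $C_\varepsilon\delta^{-N}\int_{B_R}w^{1+\nu}$. For the other pairs $x\in B_R$, and for $l\in\{p,q\}$ Young's inequality gives
$$z^{l-1}\omega(y)w(y)|\phi(x)-\phi(y)|\le\varepsilon\,\omega(x)z^l+\varepsilon^{1-l}\omega(y)w(y)^l|\phi(x)-\phi(y)|^l.$$
These pairs satisfy $w(x)>w(y)$. Hence for $l=q$ the last term, integrated in $x$ against $a\,d^{-Q-tq}$, is at most $\varepsilon^{1-q}\omega(y)b(y)$. For $l=p$ it contributes at most $C_\varepsilon\delta^{-p}w(y)^P$. Altogether,
$$\int_{B_r}\omega e_w\le\varepsilon\int_{B_R}\omega e_w+C_\varepsilon\delta^{-N}\int_{B_R}(w^P+w^{1+\nu})+\varepsilon^{1-q}\int_{B_{r+\delta/2}}\omega b.\tag{3.13}$$

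**Finiteness of $Y$.** We claim that
$$\int_{B_{R_0/2}}(u_+^\nu e_{u_+}+u_+^P)<\infty.\tag{3.14}$$
If $P=p$, this holds because $u\in\mathcal A(\Omega)$.

If $P>p$, take $k=0$ and use (3.4) with (3.12) and the second entry of the minimum. Since $P+(q-p)\mu/\beta=m$,
$$\omega b\le C\varepsilon^q\omega e_w+C_\varepsilon\delta^{-N}(w^m+w^P).$$
Also $1+\nu<P<m$. So for a small fixed $\varepsilon$, (3.13) becomes
$$\int_{B_r}\omega e_w\le\frac12\int_{B_R}\omega e_w+C(R-r)^{-N}.$$
These integrals are finite because $\omega$ is bounded. By (G1), $\int_{B_{R_0/2}}\omega e_w\le C$, uniformly in $L$. Letting $L\to\infty$ proves (3.14).

**The superlinear estimate.** Now let $R\le R_0/2$, so that $Y<\infty$. If $q>p$, use (3.4) with (3.11) and the first entry of the minimum (the case $Y=0$ is trivial). If $q=p$, use (3.2). Letting $L\to\infty$ in (3.13) gives
$$\int_{B_r}w^\nu e_w\le C\varepsilon Y+C_\varepsilon\delta^{-N}\Big(Y^{1+\kappa}+\int_{B_R}(w^P+w^{1+\nu})\Big).\tag{3.15}$$

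### 3.5. Iteration

For $k_0\ge0$ put
$$r_j=\tfrac{R_0}4(1+2^{-j}),\quad k_j=k_0+1-2^{-j},\quad w_j=(u-k_j)_+,\quad Y_j=\int_{B_{r_j}}(w_j^\nu e_{w_j}+w_j^P).$$
We apply (3.15) with $w=w_{j+1}$, $r=r_{j+1}$ and $R=(r_j+r_{j+1})/2$. Then $\delta=2^{-j-4}R_0$ and $Y\le Y_j$. Moreover,
$$V:=|\{w>0\}\cap B_{r_j}|\le2^{(j+1)P}Y_j.$$
We claim that
$$\int_{B_R}w^P\le C\delta^{-sp}V^{sp/Q}Y_j.$$
This is trivial if $V=0$ or $2V^{1/Q}>\delta$. Otherwise, for $x\in B_R$, the ball $B(x,2V^{1/Q})$ lies in $B_{r_j}$, and $w$ vanishes on a subset of it of measure at least $V$. Thus $e_w(x)\ge cw(x)^pV^{-sp/Q}$, which proves the claim.

By Hölder's inequality,
$$\int_{B_R}w^{1+\nu}\le\Big(\int_{B_R}w^P\Big)^{(1+\nu)/P}V^{1-(1+\nu)/P}.$$
Combining these estimates, there is $\kappa'>0$, depending only on $Q$ and the exponents, such that
$$Y_{j+1}\le C\varepsilon Y_j+C_\varepsilon2^{Nj}Y_j^{1+\kappa'}\qquad\text{whenever }Y_j\le1.$$

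Let $\vartheta=2^{-N/\kappa'}$, and fix $\varepsilon$ with $C\varepsilon\le\vartheta/2$. By (3.14) and dominated convergence, $Y_0\to0$ as $k_0\to\infty$. Fix $k_0$ with $Y_0\le1$ and $C_\varepsilon Y_0^{\kappa'}\le\vartheta/2$. By induction, $Y_j\le\vartheta^jY_0$ for all $j$.

Hence $u\le k_0+1$ a.e. in $B_{R_0/4}$. The same argument applies to $-u$. This proves Theorem 1(a). ∎

## 4. Proof of Theorem 2(a)

By Theorem 1(a), it suffices to show that locally bounded solutions are locally Hölder continuous when $tq\le sp+\alpha$. For $s\le t$ and $\alpha>0$ this is in [1, 2]. We give a short proof covering all cases.

Fix $B_{R_0}=B(x_0,R_0)\Subset\Omega$ with $R_0\le1$, and $M\ge1$ with $|u|\le M$ on $B_{R_0}$. Constants may depend on $M$. Put $a_0=a(x_0,x_0)$ and
$$g_r(z)=z^{p-1}r^{-sp}+a_0z^{q-1}r^{-tq}.$$
Let $0\le z\le2M$. For $r\le1$ we have $r^{\alpha-tq}z^{q-1}\le Cr^{-sp}z^{p-1}$. So for $x,y\in B_{4r}$, replacing $a_0$ by $a(x,y)$ changes $g_r(z)$ by at most a constant factor. Hence, for $x,y\in B_{4r}$,
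$$g(x,y,z)\ge c\,d^{-Q}(r/d)^{s_0}g_r(z),\qquad\int_{B_{4r}}H(x,y,zd/r)\,dx\le Czg_r(z).\tag{4.1}$$
If $\rho\le R_0$, $y\in B_{\rho/2}$ and $x\notin B_\rho$, then $a(x,y)\le a_0+C\min\{1,d\}^\alpha$. Using $tq-\alpha\le sp$ again, we get
$$\int_{X\setminus B_\rho}g(x,y,z)\,dx\le Cg_\rho(z).\tag{4.2}$$

**Lemma 4.1.** There is $\eta\in(0,\frac14)$ with the following property. Let $4r\le R_0$, $0<\omega\le2M$ and $S\in\mathbb R$. Suppose that $u\le S$ in $B_{4r}$, that $|\{u\le S-\omega/2\}\cap B_r|\ge r^Q/2$, and that
$$\int_{X\setminus B_{4r}}g(x,y,(u(x)-S)_+)\,dx\le g_r(\eta\omega)\qquad\text{for }y\in B_{2r}.\tag{4.3}$$
Then $u\le S-\eta\omega/2$ a.e. in $B_r$.

*Proof.* Put
$$\lambda=\eta\omega,\quad k_j=S-\tfrac\lambda2(1+2^{-j}),\quad\rho_j=r(1+2^{-j}),\quad A_j=\{u>k_j\}\cap B_{\rho_j}.$$
Let $\zeta$ be a $2^{j+1}/r$-Lipschitz cut-off between $B_{\rho_{j+1}}$ and $B_{\rho_j}$. Apply (2.2) with $\phi=\zeta^q$ and $\Phi=(u-k_j)_+$, and call its left side $I_j$.

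On the right side, $y\in A_j$, $\Phi(y)\le\lambda$, and $z:=u(x)-u(y)=\Phi(x)-\Phi(y)$. With $\Delta=|\zeta(x)-\zeta(y)|$ we have $(\phi(y)-\phi(x))_+\le C\zeta(x)^{q-1}\Delta+C\Delta^q$. If $x\in B_{4r}$, then $z\le\lambda$, and Young's inequality gives
$$z^{l-1}\lambda(\phi(y)-\phi(x))_+\le\tfrac12z^l\phi(x)+C(\lambda\Delta)^l,\qquad l\in\{p,q\}.$$
If $x\notin B_{4r}$, then $z\le(u(x)-S)_++\lambda$. Using (4.1)–(4.3) and absorbing $\frac12I_j$, we obtain
$$I_j\le C2^{jq}\lambda g_r(\lambda)|A_j|.$$

To bound $I_j$ from below, keep only pairs with $x\in A_{j+1}$ and $u(y)\le k_j$. They satisfy $u(x)-u(y)\ge\Phi(x)-\Phi(y)\ge2^{-j-2}\lambda$.

For $j=0$, take $y\in B_r$ with $u(y)\le S-\omega/2$. Then $u(x)-u(y)\ge\omega/4$, so (4.1) gives $I_0\ge c\lambda g_r(\omega)|A_1|$. Hence $|A_1|\le C\eta^{p-1}r^Q$.

For general $j$, let $h=2|A_j|^{1/Q}$. If $0<h\le2^{-j-1}r$, take $y\in B(x,h)\setminus A_j$. This set lies in $B_{\rho_j}$ and has measure at least $h^Q/2$. By (4.1), $I_j\ge c2^{-jq}(r/h)^{s_0}\lambda g_r(\lambda)|A_{j+1}|$. Thus
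$$|A_{j+1}|\le C4^{jq}(h/r)^{s_0}|A_j|.$$
For the other values of $h$ this inequality is trivial, since $A_{j+1}\subset A_j$. By (G2) applied to $|A_j|/r^Q$, $j\ge1$, we get $|A_j|\to0$ if $\eta$ is small. ∎

Let $\vartheta\le\frac14$ be so small that $\varkappa=2^{q-1}\vartheta^{s_0}\le\frac12$. Put $R_j=\vartheta^jR_0$ and $\omega_j=2M(1-\eta/2)^j$. We claim that, for small $\vartheta$,
$$\operatorname*{ess\,osc}_{B_{R_j}}u\le\omega_j\qquad\text{for all }j.$$
This holds for $j=0$. Assume it holds up to $j$, and let $r=R_{j+1}$. On $B_{R_j}$, $u$ takes values in an interval $[S-\omega_j,S]$. After replacing $u$ by $-u$ if necessary, the measure hypothesis of Lemma 4.1 holds with $\omega=\omega_j$.

The function $(u-S)_+$ vanishes on $B_{R_j}$, is at most $\omega_i$ on $B_{R_i}$ for $i<j$, and is at most $|u|+M$ everywhere. By (2.1), (4.2) and $g_{R_0}(\omega_0)\ge1$, the left side of (4.3) is at most
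$$Cg_{R_0}(\omega_0)+C\sum_{i<j}g_{R_{i+1}}(\omega_i)\le C\Big(\varkappa^{j+1}+\sum_{i<j}\varkappa^{j-i}\Big)g_r(\omega_j)\le C\varkappa\,g_r(\omega_j).$$
Fix $\vartheta$ so that $C\varkappa\le\eta^{q-1}$. Then (4.3) holds, and Lemma 4.1 gives the claim for $j+1$.

All constants can be chosen uniformly for $x_0$ in a compact subset of $\Omega$. So $u$ has a locally Hölder continuous representative. ∎

## 5. Counterexamples

### 5.1. Common tools

Let $\Omega=B(0,1)$ and $\rho_k=2^{-k}$. Write
$$[v]^p=\iint_{X\times X}\frac{|v(x)-v(y)|^p}{d^{Q+sp}},\qquad\mathcal E(v)=\frac1p[v]^p+\frac1q\iint_{X\times X}a\,\frac{|v(x)-v(y)|^q}{d^{Q+tq}}.$$
Let $U\ge0$ have bounded support and $\mathcal E(U)<\infty$. Among functions equal to $U$ outside $\Omega$, the functional $\mathcal E$ has a minimizer $u$. Indeed, on $L^p(\Omega)$ it is convex, and lower semicontinuous by Fatou's lemma. It is coercive because all competitors vanish on a fixed distant ball. The minimizer lies in $\mathcal A(\Omega)$, and its Euler–Lagrange equation is (1.3).

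Convexity of $|\cdot|^p$ and $|\cdot|^q$ gives $\mathcal E(u\wedge\Psi)+\mathcal E(u\vee\Psi)\le\mathcal E(u)+\mathcal E(\Psi)$. By minimality,
$$\begin{aligned}\Psi\le U\text{ outside }\Omega&\ \Longrightarrow\ \mathcal E(u\wedge\Psi)\le\mathcal E(\Psi),\\ \Psi\ge U\text{ outside }\Omega&\ \Longrightarrow\ \mathcal E(u\vee\Psi)\le\mathcal E(\Psi).\end{aligned}\tag{5.1}$$
Taking $\Psi$ constant shows that $0\le u\le\sup U$.

If $\chi:X\to[0,1]$ is $1/\rho$-Lipschitz and vanishes outside a set $S$, then
$$[\chi]^p\le2\int_S\int_X\frac{\min\{1,d/\rho\}^p}{d^{Q+sp}}\le C|S|\rho^{-sp}.\tag{5.2}$$

For $z\in\mathbb R$ and $h\ge0$, let $\xi(z,h)=(z,0,\dots,0,h^2)$ in $\mathbb H^n$, and $\xi(z,h)=(z,h,0,\dots,0)$ in $\mathbb R^Q$. In both cases
$$d(\xi(z,h),\xi(\tilde z,h))=|z-\tilde z|,\qquad d(\xi(z,h),\xi(z,0))=h,$$
$$d(\xi(z,h),\xi(\tilde z,\tilde h))\ge\max\{|z-\tilde z|,|h-\tilde h|\}.$$

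### 5.2. Proof of Theorem 1(b)

Suppose (C$_m$) fails at some $\theta\in[0,1]$. Then $q>p$. The failure is a strict inequality, and $\mathcal C^\alpha\subset\mathcal C^0$, so we may assume $\alpha>0$. Put $\Gamma=\alpha+sp+\theta(1-t)q+(1-\theta)Q$, and choose $\gamma$ with
$$\frac{\Gamma}{q-p}<\gamma<\min\Big\{\frac{Q-\theta-sp}p,\frac{Q-\theta}m\Big\}.\tag{5.3}$$
We build chains of small balls along which the $q$-phase carries large exterior values into $\Omega$. A second part of the coefficient forces the solution into $L^m$.

**The chains.** Let $M_k=\rho_k^{-\gamma}$. For $k\ge5$ let $N_k=\lceil\rho_k^{-\theta}\rceil$ and
$$x_{k,i}=\xi(2i/N_k,10\rho_k),\qquad B_{k,i}=B(x_{k,i},\rho_k)\qquad(0\le i\le N_k).$$
Consecutive centres are at a distance between $\rho_k^\theta$ and $2\rho_k^\theta$. So each point lies in at most two balls of the $k$-th chain. Moreover, $B_{k,0}\subset B(0,11\rho_k)$ and $B_{k,N_k}\cap\Omega=\emptyset$. Put
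$$d_k(x)=\min_id(x,x_{k,i}),\qquad S_k=\{d_k<3\rho_k\},\qquad\chi_k=\min\{1,(3-d_k/\rho_k)_+\}.$$
The sets $S_k$ lie in $B(0,3)$ and satisfy $|S_k|\le C\rho_k^{Q-\theta}$. They are disjoint, since $10(\rho_k-\rho_j)\ge3(\rho_k+\rho_j)$ for $j>k$. Define
$$U_k=\sum_{j\ge k}M_j\chi_j,\qquad U=U_5,\qquad E_k=M_k^p\rho_k^{Q-\theta-sp}.$$
By (5.3), both $E_k$ and $M_k^m\rho_k^{Q-\theta}$ decay geometrically. In particular $U\in L^m(X)$.

**The coefficient.** Define $h_k$ by $h_k^\alpha=M_k^{p-q}\rho_k^{-sp}$. By (5.3), $h_k$ decreases and $h_k^\alpha\le\rho_k^{\alpha+(1-\theta)Q}$. Hence $h_k\le\rho_k^{2-\theta}$. Since $Q\ge2$,
$$h_k^{Q-1}\le\rho_k^{Q-\theta}.\tag{5.4}$$
Let $O=B(\xi(-10,0),1)$, and define the $1$-Lipschitz functions
$$b_k=(2\rho_k-d_k)_+,\qquad\psi=\inf_{k\ge5}\big(h_k+\operatorname{dist}(\cdot,S_k)\big),\qquad\zeta=(1-\operatorname{dist}(\cdot,O))_+.$$
Put $a=a_1+a_2$, where
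$$a_1(x,y)=\Big(\sup_{k\ge5}\min\{b_k(x),b_k(y)\}\Big)^\alpha,\qquad a_2(x,y)=\min\{\psi(x),\zeta(y)\}^\alpha+\min\{\psi(y),\zeta(x)\}^\alpha.$$
This is a symmetric sum of $\alpha$-th powers of three bounded Lipschitz functions, so $a\in\mathcal C^\alpha$.

**Energy of the barriers.** We claim that
$$\mathcal E(U_k)+\mathcal E(M_k\chi_k)\le CE_k.\tag{5.5}$$

* For the $p$-part, use (5.2) and the triangle inequality for $[\,\cdot\,]$.
* The $a_1$-part vanishes. If $a_1(x,y)>0$, then $x$ and $y$ lie in the same set $\{d_j<2\rho_j\}$, on which both functions are constant.
* The $a_2$-part involves only pairs with one point in $\{\zeta>0\}$, where both functions vanish, and the other in some $S_j$ with $j\ge k$. For such pairs $d\ge1$ and $a_2\le h_j^\alpha$. So this part is at most $C\sum_{j\ge k}h_j^\alpha M_j^q|S_j|\le C\sum_{j\ge k}E_j\le CE_k$.

Let $u\ge0$ be the minimizer with exterior values $U$.

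**The minimizer lies in $L^m$.** First we show that
$$|\{\psi<h_k\}|\le C\rho_k^{Q-\theta}.\tag{5.6}$$
If $\psi(x)<h_k$, then $d_j(x)<3\rho_j+h_k$ for some $j>k$. The indices with $\rho_j\ge h_k$ contribute measure at most $C\sum_{j>k}N_j\rho_j^Q\le C\rho_k^{Q-\theta}$. For the other indices, $x$ is within $14h_k$ of the segment $\{\xi(z,0):0\le z\le2\}$. That neighbourhood is covered by $C/h_k$ balls of radius $15h_k$, so its measure is at most $Ch_k^{Q-1}$. Now (5.4) gives (5.6).

Apply (5.1) with $\Psi=M_{k-1}+U_k\ge U$. By (5.5), $\mathcal E(u\vee\Psi)\le CE_k$. On $O$ we have $u\vee\Psi=M_{k-1}$, and on $\{\psi\ge h_k\}\times O$ we have $a\ge h_k^\alpha$. Therefore
$$h_k^\alpha(M_k-M_{k-1})^q\,\big|\Omega\cap\{u>M_k\}\cap\{\psi\ge h_k\}\big|\le CE_k=Ch_k^\alpha M_k^q\rho_k^{Q-\theta}.$$
Together with (5.6), this gives $|\Omega\cap\{u>M_k\}|\le C\rho_k^{Q-\theta}$. Hence
$$\int_\Omega u^m\le C+C\sum_kM_{k+1}^m\rho_k^{Q-\theta}<\infty.$$
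So $u\in L^m(X)$. Since $u$ has bounded support and $m\ge q-1$, (1.2) holds, and $u$ is a weak solution.

**The minimizer is unbounded.** Let $v=u\wedge M_k\chi_k$. By (5.1) and (5.5), $\mathcal E(v)\le CE_k$. Let $c_i$ be the mean of $v$ over $B_{k,i}$. Then $c_{N_k}=M_k$.

On $B_{k,i}\times B_{k,i+1}$ we have $a\ge\rho_k^\alpha$ and $d\le4\rho_k^\theta$. By Jensen's inequality and the bounded overlap,
$$\rho_k^{\alpha+2Q-\theta(Q+tq)}\sum_{i<N_k}|c_{i+1}-c_i|^q\le CE_k.$$
Hölder's inequality then gives
$$|M_k-c_0|^q\le N_k^{q-1}\sum_{i<N_k}|c_{i+1}-c_i|^q\le C\rho_k^{-\theta(q-1)-\alpha-2Q+\theta(Q+tq)}E_k=CM_k^p\rho_k^{-\Gamma}.$$
By (5.3), $|1-c_0/M_k|^q\le C\rho_k^{\gamma(q-p)-\Gamma}\to0$. Since $u\ge v$, the mean of $u$ over $B_{k,0}\subset B(0,11\rho_k)$ is at least $M_k/2$ for large $k$. As $M_k\to\infty$, this proves Theorem 1(b). ∎

### 5.3. Proof of Theorem 2(b)

Sufficiency is Theorem 2(a), and the necessity of (C$_{q-1}$) is Theorem 1(b). It remains to construct a discontinuous solution when $sp<Q$ and $tq>sp+\alpha$. As before, we may assume $\alpha>0$. The geometry is a discrete version of the two opposite cones in Zhikov's example (see [6]).

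For $k\ge0$ let $x_k^\pm=\xi(\pm10\rho_k,0)$ and
$$\chi_k^\pm=\min\{1,(3-d(\cdot,x_k^\pm)/\rho_k)_+\},\qquad\pi_k^\pm=(1-d(\cdot,x_k^\pm)/\rho_k)_+.$$
The balls $B(x_k^\pm,3\rho_k)$ are disjoint. They lie outside $\Omega$ for $k=0$ and inside $\Omega$ for $k\ge4$. For $T>0$ put
$$a(x,y)=T\,d(x,y)^{Q+tq}\sum_\pm\sum_{k\ge0}\rho_k^{\alpha-Q-tq}\big(\pi_k^\pm(x)\pi_{k+1}^\pm(y)+\pi_{k+1}^\pm(x)\pi_k^\pm(y)\big).$$
The terms have disjoint supports. Including the prefactor, the $k$-th term is bounded by $CT\rho_k^\alpha$ and is $CT\rho_k^{\alpha-1}$-Lipschitz. So $a\in\mathcal C^\alpha$. The $q$-part of $\mathcal E(v)$ is $\sum_{\pm,k}L_k^\pm(v)$, where
$$L_k^\pm(v)=\frac{2T}q\rho_k^{\alpha-Q-tq}\iint\pi_k^\pm(x)\pi_{k+1}^\pm(y)|v(x)-v(y)|^q\,dx\,dy.$$

Below, constants do not depend on $T$. Let $U=\sum_k\chi_k^+$. Its $q$-energy vanishes, so $\mathcal E(U)\le C$ by (5.2) and $sp<Q$. The minimizer $u$ with exterior values $U$ satisfies $0\le u\le1$, so it is a weak solution. Let $c_k^\pm$ be the mean of $u$ with weight $\pi_k^\pm$. Then $c_0^+=1$ and $c_0^-=0$.

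Fix a sign and drop it from the notation. We claim that
$$L_k(u)\le C\rho_k^{Q-sp}.\tag{5.7}$$
For $k<4$ this follows from $\mathcal E(u)\le\mathcal E(U)$. For $k\ge4$ let $\Psi=1-\sum_{i\ge k}\chi_i$ and
$$v=\max\{c_k-\Psi,\ \min\{u,c_k+\Psi\}\}.$$
Then $v=u$ where $\Psi=1$, in particular outside $\Omega$. Also $v=c_k$ on the support of $\pi_i$ for each $i\ge k$. Since
$$|v(x)-v(y)|\le\max\{|u(x)-u(y)|,|\Psi(x)-\Psi(y)|\},$$
(5.2) gives $[v]^p\le[u]^p+C\rho_k^{Q-sp}$. Moreover, $L_i(v)=0$ for $i\ge k$, and $L_{k-1}(v)\le L_{k-1}(u)$ by Jensen's inequality. The other terms of the $q$-energy are unchanged. So $\mathcal E(u)\le\mathcal E(v)$ implies (5.7).

By Jensen's inequality again, $L_k(u)\ge cT\rho_k^{\alpha+Q-tq}|c_k-c_{k+1}|^q$. Hence
$$\sum_k|c_k-c_{k+1}|\le CT^{-1/q}\sum_k\rho_k^{(tq-sp-\alpha)/q}\le CT^{-1/q}.$$
For large $T$ we obtain $c_k^+\ge\frac34$ and $c_k^-\le\frac14$ for all $k$. The supports of $\pi_k^\pm$ shrink to $0$, so $u$ has no representative that is continuous at $0$. ∎
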